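\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Length Function Theorem for Ordinals]{A Short Proof of the
  Length Function Theorem for Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For how long can a sequence of ordinals below $\varepsilon_0$ descend,
if its coefficients may only grow at a prescribed rate?  Schmitz's
length function theorem gives the exact answer as a function in
Cicho\'n's hierarchy.

We prove this theorem directly from the definitions, in about a page.
The main step is an induction on Cantor normal forms in which the last
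summand is not counted towards the bound on coefficients.  The proof
needs no auxiliary ordering on ordinals, no monotonicity property of
the hierarchy, and no translation into integers.

\smallskip\noindent\textsc{Keywords.} Cicho\'n hierarchy, controlled
sequence, length function theorem, ordinal norm, ranking function
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

A ranking function turns each execution of a program into a descending
sequence of ordinals.  When the coefficients of these ordinals grow at
a known rate, the length of the sequence can be bounded, and with it
the running time.  Schmitz~\cite[Theorem~3.3]{schmitz14} determined
the exact bound for all ordinals below $\varepsilon_0$.  His result
has since served in the study of bad sequences of finite
sets~\cite{bala19} and of reachability in vector addition
systems~\cite{fu24}.

The original proof builds on work on ordinal norms~\cite{bcw94} and on
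a descent equation for well quasi orders~\cite{ss11}.  Its core is the
fact that the predecessor $P_x(\alpha)$ of an ordinal $\alpha>0$ of
norm at most $x$ is the largest smaller ordinal of norm at most $x$.
This is established through seven claims.  Both that fact and the
passage to the theorem also rely on imported properties of the
so-called pointwise orderings.

This note gives a simpler and self-contained proof of the full
theorem.  Our contribution is an induction hypothesis under which the
core fact follows in two cases: we write $\alpha=\gamma+\omega^\delta$
and bound the norms of $\gamma$ and $\delta$, instead of that of
$\alpha$.  The theorem then follows by a greedy argument, whose idea
goes back to Goodstein~\cite{goodstein44}.  The core fact itself has
an earlier arithmetical counterpart in the work of
Cicho\'n~\cite{cichon83}.

\subsubsection*{Contents}
Section~\ref{sec-defs} gives the definitions, which are those
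of~\cite{schmitz14}.  Section~\ref{sec-proof} contains the whole
proof, and uses nothing beyond basic ordinal arithmetic.  We compare
it with earlier arguments in Section~\ref{sec-compare}.

\section{Ordinals and Controlled Sequences}\label{sec-defs}

\subsection{Ordinals}
Throughout, Greek letters stand for ordinals below $\varepsilon_0$,
and $x$ for a natural number.

\subsubsection{Norms}
Each $\alpha$ has a unique \emph{Cantor normal form} (CNF)
\[
  \alpha=\omega^{\alpha_1}\cdot c_1+\cdots+\omega^{\alpha_p}\cdot c_p
\]
with $p\geq 0$, exponents $\alpha>\alpha_1>\cdots>\alpha_p$, and
positive integer coefficients $c_i$.  Its \emph{norm} is
\[
  N\alpha\eqdef\max\{0,c_1,\dots,c_p,N\alpha_1,\dots,N\alpha_p\}\;,
\]
and we let
\[
  \alpha_{\leq x}\eqdef\{\beta<\alpha\mid N\beta\leq x\}\;.
\]

\subsubsection{Last Summands}
We write $\gamma\dotplus\omega^\delta$ for the sum
$\gamma+\omega^\delta$ when every exponent of $\gamma$ is at least
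$\delta$; this includes the case $\gamma=0$.  Detaching one copy of
the last power in its CNF puts any $\alpha>0$ uniquely in the form
$\gamma\dotplus\omega^\delta$, and then
\begin{equation}\label{eq-parts}
  \delta<\alpha\;,\qquad N\gamma\leq N\alpha\;,\qquad
  N\delta\leq N\alpha\;.
\end{equation}
The ordinal $\alpha$ is a successor if $\delta=0$, and a limit
otherwise.

\subsection{Controlled Sequences}
A function $g\colon\N\to\N$ is \emph{expansive} if $g(x)\geq x$ for
all $x$.  A sequence $\beta_0,\beta_1,\dots$ is
\emph{$(g,x)$-controlled} if $N\beta_i\leq g^i(x)$ for all $i$, where
$g^i$ is the $i$-fold iterate of $g$.  For a non-empty sequence, this
amounts to saying that $N\beta_0\leq x$ and that the tail
$\beta_1,\beta_2,\dots$ is $(g,g(x))$-controlled.

The \emph{length function} $L_{g,\alpha}(x)$ is the largest number of
terms in a $(g,x)$-controlled strictly descending sequence of ordinals
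below $\alpha$.  Our proof will also show that this maximum exists.

\subsection{Predecessors and the Cicho\'n Hierarchy}
The \emph{fundamental sequences} of limit ordinals are given by
\begin{align}\label{eq-fund}
  (\gamma\dotplus\omega^{\eta+1})(x)
    &\eqdef\gamma+\omega^\eta\cdot(x+1)\;,&
  (\gamma\dotplus\omega^{\lambda})(x)
    &\eqdef\gamma\dotplus\omega^{\lambda(x)}\;,
\end{align}
where $\lambda$ denotes a limit.  They satisfy $0<\lambda(x)<\lambda$.
The \emph{predecessor} at $x$ of a non-zero ordinal is the smaller
ordinal defined by
\begin{align}\label{eq-pred}
  P_x(\alpha+1)&\eqdef\alpha\;,&
  P_x(\lambda)&\eqdef P_x(\lambda(x))\;,
\end{align}
and the \emph{Cicho\'n functions} generated by $g$ are
\begin{align}\label{eq-cichon}
  g_0(x)&\eqdef 0\;,&
  g_\alpha(x)&\eqdef 1+g_{P_x(\alpha)}(g(x))\quad\text{for }\alpha>0\;.
\end{align}

\section{Complexity Bounds}\label{sec-proof}

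\subsection{Maximality of Predecessors}
Computing a predecessor resembles subtracting one from a numeral: if
the last digit is zero, we must borrow.  We first record this as an
identity.  Variants of it are known, see e.g.~\cite{ss11}.

\begin{lemma}\label{lem-borrow}
  If $\delta>0$, then $P_x(\gamma\dotplus\omega^\delta)
  =P_x\big(\gamma+\omega^{P_x(\delta)}\cdot(x+1)\big)$.
\end{lemma}
\begin{proof}
  We use induction on $\delta$.  For a successor $\delta$, the
  identity is immediate from \eqref{eq-fund} and~\eqref{eq-pred}.  For
  a limit $\delta$, the same equations show that neither side changes
  when $\delta$ is replaced by $\delta(x)$, and $0<\delta(x)<\delta$.
\end{proof}

Borrowing creates a coefficient $x+1$, so it does not preserve the
condition $N\alpha\leq x$.  It does preserve the weaker hypothesis of
the next lemma.

\begin{lemma}\label{lem-max}
  Let $\alpha=\gamma\dotplus\omega^\delta$ with $N\gamma\leq x$ and
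  $N\delta\leq x$.  Then $P_x(\alpha)=\max\alpha_{\leq x}$.
\end{lemma}
\noindent
By \eqref{eq-parts}, the lemma covers in particular every non-zero
ordinal of norm at most~$x$.
\begin{proof}
  We use induction on $\alpha$.  If $\delta=0$, then
  $P_x(\alpha)=\gamma$ is the largest ordinal below $\alpha$, and it
  has norm at most $x$.

  Assume $\delta>0$ and let $\eta\eqdef P_x(\delta)$.  As
  $\delta<\alpha$ and $N\delta\leq x$, the induction hypothesis gives
  $\eta=\max\delta_{\leq x}$.  Consider
  \[
    \alpha'\eqdef\gamma+\omega^\eta\cdot(x+1)
    =(\gamma+\omega^\eta\cdot x)\dotplus\omega^\eta\;.
  \]
  Because $\eta<\delta$, we have $\alpha'<\alpha$, and $\eta$ is
  smaller than every exponent of $\gamma$.  Together with
  $N\eta\leq x$, the latter yields $N(\gamma+\omega^\eta\cdot x)\leq
  x$.  The induction hypothesis thus applies to $\alpha'$, and by
  Lemma~\ref{lem-borrow},
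  \[
    P_x(\alpha)=P_x(\alpha')=\max\alpha'_{\leq x}\;.
  \]

  It remains to check that $N\beta>x$ whenever
  $\alpha'\leq\beta<\alpha$.  Write $\beta=\gamma+\rho$, where
  $\omega^\eta\cdot(x+1)\leq\rho<\omega^\delta$.  The leading term
  $\omega^\zeta\cdot c$ of $\rho$ has $\eta\leq\zeta<\delta$, so it is
  also a term in the CNF of $\beta$.  If $\zeta=\eta$, then $c>x$.  If
  $\zeta>\eta$, then $N\zeta>x$ by the maximality of $\eta$.  Either
  way $N\beta>x$.
\end{proof}

For instance, with $x=2$ and $\alpha=\omega^\omega$, the induction
follows the computation
\begin{align*}
  P_2(\omega^\omega)&=P_2(\omega^2\cdot 3)
  =P_2(\omega^2\cdot 2+\omega\cdot 3)\\
  &=P_2(\omega^2\cdot 2+\omega\cdot 2+3)
  =\omega^2\cdot 2+\omega\cdot 2+2\;.
\end{align*}
The three intermediate ordinals have norm $3$, yet each satisfies the
hypothesis of Lemma~\ref{lem-max}.

\subsection{The Length Function Theorem}
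Lemma~\ref{lem-max} tells us that the best first move in a controlled
descent is to take the predecessor.

\begin{theorem}[Length Function Theorem for
  Ordinals~\cite{schmitz14}]\label{th-lft}
  If $g$ is expansive, then $L_{g,\alpha}(x)=g_\alpha(x)$ for all
  $\alpha<\varepsilon_0$ and all $x\geq N\alpha$.
\end{theorem}
\begin{proof}
  We use induction on $\alpha$, for all $x$ at once.  Only the empty
  sequence lies below $\alpha=0$, and $g_0(x)=0$.

  For $\alpha>0$, let $\pi\eqdef P_x(\alpha)$, so that
  $\pi=\max\alpha_{\leq x}$ by Lemma~\ref{lem-max}.  Since
  $\pi<\alpha$ and $N\pi\leq x\leq g(x)$, the induction hypothesis
  shows that the longest $(g,g(x))$-controlled descending sequences
  below $\pi$ have $g_\pi(g(x))$ terms.

  Prefixing one of them with $\pi$ gives a $(g,x)$-controlled
  descending sequence below $\alpha$.  Conversely, any non-empty
  $(g,x)$-controlled descending sequence below $\alpha$ starts with an
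  element of $\alpha_{\leq x}$, which is at most $\pi$.  Its tail
  therefore lies below $\pi$, and is $(g,g(x))$-controlled.  Hence
  \[
    L_{g,\alpha}(x)=1+g_\pi(g(x))=g_\alpha(x)\;.\qedhere
  \]
\end{proof}

\begin{remark}
  In \cite{schmitz14}, $g$ is assumed to be monotone as well as
  expansive; the proof above does not need monotonicity.  Neither of
  the remaining hypotheses can be dropped.  Without $x\geq N\alpha$,
  we have $L_{g,2}(0)=1$ but $g_2(0)=2$.  For the constant function
  $g=0$, we have $L_{g,3}(3)=2$ but $g_3(3)=3$.
\end{remark}

The application to programs in \cite[Corollary~3.4]{schmitz14}
follows at once.

\begin{corollary}
  Let $g$ be monotone and expansive.  Suppose that $f$ maps the
  configurations of a transition system to ordinals below
  $\alpha<\varepsilon_0$, with $f(c')<f(c)$ and $Nf(c')\leq g(Nf(c))$
  for every transition $c\to c'$.  Then an execution from $c_0$ visits
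  at most $g_\alpha(n)$ configurations, where
  $n\eqdef\max\{N\alpha,Nf(c_0)\}$.
\end{corollary}
\begin{proof}
  Along an execution $c_0\to c_1\to\cdots$ the ranks $f(c_i)$ descend.
  As $g$ is monotone, $Nf(c_i)\leq g^i(n)$ by induction on $i$, so
  Theorem~\ref{th-lft} applies.
\end{proof}

\section{Comparison with Earlier Arguments}\label{sec-compare}

\subsection{Pointwise Orderings}
For $N\alpha\leq x$, Lemma~\ref{lem-max} is
\cite[Lemma~3.1]{schmitz14}.  There, its two halves are proved
separately.  The bound $NP_x(\alpha)\leq x$ is obtained by introducing
`almost $x$-lean' ordinals and tracking them along fundamental
sequences.  Maximality is derived from the fact that $\beta<\alpha$
implies $\beta\prec_{N\beta}\alpha$, where the $\prec_x$ are the
pointwise orderings.  Facts of this kind belong to the theory of
Ketonen and Solovay~\cite{ks81}; see \cite[Section~2]{lhp26} for a
recent account.  The theorem then requires a comparison of
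$g_\beta(g(x))$ over all $\beta\in\alpha_{\leq x}$, for which one
invokes the nesting of the orderings $\prec_x$ and the monotonicity of
the Cicho\'n functions along them.

None of this is needed here.  Lemma~\ref{lem-borrow} performs all the
limit steps in the exponent at once, so the ordinals met along the way
never have to be described.  The two halves of Lemma~\ref{lem-max}
then come out of the same induction.  Finally, the proof of
Theorem~\ref{th-lft} never compares two Cicho\'n functions: it only
uses that a sequence below $\beta_0\leq\pi$ is also a sequence
below~$\pi$.

\subsection{Goodstein Sequences}
A second route can be assembled from classical results.
Goodstein~\cite{goodstein44} observed that, for $x\geq 1$, replacing
$\omega$ by $x+1$ is an order isomorphism between the ordinals of norm
at most $x$ and the natural numbers.  He also compared descending
sequences of ordinals with the sequences that now bear his name.  The
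proof of \cite[Theorem~2.6]{rathjen15} gives this comparison in modern
form, and it is the same greedy idea as in Theorem~\ref{th-lft}.
Cicho\'n~\cite{cichon83} related predecessors to subtraction of one in
hereditary base notation.  The greedy strategy also appears, for
lexicographically ordered tuples, in \cite[Section~6]{ffss11}.

To prove the theorem along these lines, one has to set up hereditary
representations, establish the isomorphism, and show that $P_x$ lowers
the numerical value by one.  One must also show that $P_x$ stays among
the ordinals of norm at most $x$, since outside this set the numerical
value does not determine the ordinal: $\omega$ and $x+1$ have the same
value.  Lemmas~\ref{lem-borrow} and~\ref{lem-max} replace all four
steps.

\section{Concluding Remarks}

The proof of Theorem~\ref{th-lft} depends on linearity: among the
admissible first terms of a sequence there is a largest one, and it
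leaves open every continuation that the others allow.  In a general
well quasi order, the admissible first terms may have several maximal
elements.  The descent equation of~\cite{ss11} is designed for that
situation, and our simplification does not directly extend to it.

\end{document}
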